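\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sL}{\mathscr L}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A short proof of the optimal averaging rates]
{A short proof of the optimal averaging rates for monotone multi-scale SDEs with L\'evy noise}
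\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shi, Sun, Wang and Xie proved that multi-scale stochastic differential equations with monotone
coefficients and L\'evy noise average with strong order $1/2$ and weak order $1$. We give simpler
proofs of both results. The strong order follows from one mean-square coupling and Burkholder's
inequality. This argument involves no Poisson equation and no derivative of any coefficient, so it
also removes the smoothness hypotheses. For the weak order, an interpolation inequality replaces
the decay estimates for mixed derivatives of the frozen flow.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
We study the slow-fast system
\begin{equation}\label{sys}
\left\{\begin{aligned}
dX^\e_t&=b(X^\e_t,Y^\e_t)\,dt+\sigma(X^\e_t,Y^\e_t)\,dW^1_t
 +\int_{\cZ_1}h_1(X^\e_{t-},z)\,\tilde N^1(dz,dt),\\
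dY^\e_t&=\frac1\e f(X^\e_t,Y^\e_t)\,dt+\frac1{\sqrt\e}\,g(X^\e_t,Y^\e_t)\,dW^2_t
 +\int_{\cZ_2}h_2(X^\e_{t-},Y^\e_{t-},z)\,\tilde N^{2,\e}(dz,dt),
\end{aligned}\right.
\end{equation}
started at $(x,y)\in\RR^n\times\RR^m$. Here $W^1,W^2$ are Wiener processes, and
$\tilde N^1,\tilde N^{2,\e}$ are compensated Poisson random measures with L\'evy measures $\nu_1$
and $\nu_2/\e$. The four noises are independent.

By the averaging principle of Khasminskii \cite{K}, $X^\e$ approaches the solution $\bar X$ of an
equation from which the fast variable has been integrated out. Liu obtained the optimal strong
order $1/2$ for diffusions \cite{L10} and for jump-diffusions \cite{L12}. Shi, Sun, Wang and Xie
\cite{SSWX} allowed drifts of polynomial growth that are only one-sided Lipschitz in $x$, and proved
\begin{equation}\label{rates}
\EE\sup_{t\le T}|X^\e_t-\bar X_t|^p\le C\e^{p/2},\qquad
\sup_{t\le T}|\EE\phi(X^\e_t)-\EE\phi(\bar X_t)|\le C\e .
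\end{equation}
The first estimate concerns the case where $\sigma$ does not depend on $y$.

The usual route to \eqref{rates} is a Poisson equation with a parameter, see e.g.\ \cite{B,PV}. Its
solution has to be differentiated twice in $x$, and for this \cite{SSWX} estimates mixed
derivatives of the frozen flow up to order three. Time discretization needs less regularity, but
tends to lose part of the rate; the two methods are compared in \cite{RSX21}. R\"ockner, Sun and
Xie \cite{RSX19} reach strong order $1/2$ for diffusions that are Lipschitz in the slow variable,
using bounded coefficients, elliptic noise and heat kernel estimates. Kassing and Miwa \cite{KM}
allow degenerate noise when the slow equation has no noise, again through a differentiable solution
of the Poisson equation.

Other routes exist. Pepin \cite{P} combines a decoupling by Girsanov's theorem with functional
inequalities. Hairer and Li \cite{HL}, who treat fractional slow noise, freeze the slow variable at
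the left end of short intervals and exploit the independence of the two noises through stochastic
sewing. Sheng, Wu and Yin \cite{SWY} obtain the optimal order for mean-field forward-backward
systems without the Poisson equation method. Thus avoiding that equation is not new in itself. Our
aim is an elementary proof of \eqref{rates} in the full generality of \cite{SSWX}.

\subsection{Main techniques for the proofs}
From now on we write $(X,Y)$ for $(X^\e,Y^\e)$.

\smallskip
\emph{Techniques for strong convergence.} Let $F=b-\bar b$, where $\bar b$ is the averaged drift.
The heart of the proof is the estimate
\begin{equation}\label{heart}
|\EE F(X_t,Y_t)|\lesssim e^{-ct/\e}+\sqrt\e+t .
\end{equation}
Freezing the slow variable at its initial value would give an error $\sqrt t$, which is too large.
Since $Y_t$ only remembers a time span of order $\e$, one would rather freeze at the terminal value
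$X_t$, but $X_t$ depends on the fast noise. We therefore \emph{freeze at $\bar X_t$}. This point is
independent of the fast noise and lies within $O(t)$ of $X_t$, and \eqref{heart} follows in a few
lines.

We use \eqref{heart} only for $t\lesssim\sqrt\e$, where the last term is harmless. The martingale
decomposition of Gordin \cite{G} and McLeish \cite{M} turns it into the bound $O(\sqrt\e)$ for
$\int_0^tF(X_s,Y_s)\,ds$ in every $L^p$. Gronwall's lemma finishes the proof.

\smallskip
\emph{Techniques for weak convergence.} As in \cite{B,SSWX}, we start from the Kolmogorov equation
of $\bar X$, and the rest of that argument is shortened in two ways. First, we only prove that
derivatives of the frozen semigroup are \emph{bounded} in time. Their exponential decay then
follows from the classical Landau--Kolmogorov interpolation. A single proposition gives these
bounds for both the frozen and the averaged equation. Second, we estimate the error at each fixed
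time. This removes the time-dependent Poisson equation and the mixed space-time derivatives of the
Kolmogorov solution.

\subsection{Organization}
Section 2 states the results. Section 3 contains standard moment and ergodicity estimates, with
proofs. Section 4 proves the key estimates, and Section 5 deduces the theorems. The strong
convergence theorem uses only Sections 3, 4.1 and 5.1. The appendix supplies the smoothness needed
for weak convergence. No result of \cite{SSWX} is used.

\section{Main results}

\subsection{Notations and assumptions}
We write $|\cdot|$ for the Euclidean norm of vectors and matrices, $\|\cdot\|_p$ for the norm of
$L^p(\Omega)$, and $|h|_r=(\int|h(z)|^r\nu_i(dz))^{1/r}$ for a jump coefficient $h$. The filtration
$(\cF_t)$ is the augmented natural filtration of the noises. Fix $T>0$. Constants $C,M$ may depend
on the coefficients, on $T$, on moment exponents and on test functions, but never on $\e$ or on the
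initial point. The letter $K$ stands for any quantity of the form
\[
K=K(x,y)=C(1+|x|+|y|)^M .
\]
A function $\psi$ is \emph{polynomially Lipschitz} if
$|\psi(\xi)-\psi(\xi')|\le C(1+|\xi|+|\xi'|)^M|\xi-\xi'|$.

In the following conditions $k,q\ge2$ and $\beta,\lambda>0$ are fixed. The inequalities hold for
all $x,x',y,y'$ and all $r\ge2$.

\smallskip\noindent\textbf{A1} (Monotonicity).
\begin{gather*}
\ip{b(x,y)-b(x',y)}{x-x'}\le C|x-x'|^2,\\
|b(x,y)-b(x,y')|+|\sigma(x,y)-\sigma(x,y')|\le C(1+|y|^k+|y'|^k)|y-y'|,\\
|\sigma(x,y)-\sigma(x',y)|+|h_1(x)-h_1(x')|_r\le C_r|x-x'|.
\end{gather*}
\textbf{A2} (Coercivity). $2\ip{b(x,y)}{x}+|\sigma(x,y)|^2\le C(1+|x|^2+|y|^q)$.

\smallskip\noindent\textbf{A3} (Growth). $b$ is polynomially Lipschitz, and
$|h_1(x)|_r\le C_r(1+|x|)$.

\smallskip\noindent\textbf{B1} (Strong monotonicity). $f$ is continuous and, with
$\Delta\psi=\psi(x,y)-\psi(x',y')$,
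\[
2\ip{\Delta f}{y-y'}+|\Delta g|^2+|\Delta h_2|_2^2\le-\beta|y-y'|^2+C|x-x'|^2 .
\]
\textbf{B2} (Coercivity). $\ip{f(x,y)}{y}\le C-\lambda|y|^2-\lambda|y|^q$.

\smallskip\noindent\textbf{B3} (Growth). $|g(x,y)|+|h_2(x,y)|_r\le C_r(1+|y|^{\zeta_r})$ for some
$\zeta_r\in[0,1)$.

\smallskip
One more condition is needed for weak convergence. Put $\kappa_\ell=2^{\ell-3}(\ell-1)$.

\smallskip\noindent\textbf{A4}. The functions $b,\sigma,f,g,h_1(\cdot,z),h_2(\cdot,\cdot,z)$ are
$C^4$. Their derivatives of order at most four have polynomial growth; for $h_1,h_2$ this is meant
in each norm $|\cdot|_r$, $r\ge2$. There is $c_0>0$ with $\sigma\sigma^*\ge c_0I$. There are
$\ell>16$ and $0\le L_h<\beta'$ such that, whenever $x=x'$,
\[
2\ip{\Delta f}{y-y'}+(\ell-1)|\Delta g|^2+\kappa_\ell|\Delta h_2|_2^2\le-\beta'|y-y'|^2,\qquad
\kappa_\ell|\Delta h_2|_\ell^\ell\le L_h|y-y'|^\ell .
\]

\begin{remark}\label{rem}
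Conditions A1--A3 and B1--B3 follow at once from the conditions with the same labels in
\cite{SSWX}, and adding A4 of \cite{SSWX} gives A4 above. For the strong result, \cite{SSWX} also
requires $b\in C^{2,3}$, $f,g,h_2\in C^{3,3}$, and a version of B1 that gives contraction in
$L^\ell$ for some $\ell>8$. None of this is assumed here.
\end{remark}

\subsection{Main results}
Let $Y^{x,y}$ solve the frozen equation
\begin{equation}\label{frozen}
dY_t=f(x,Y_t)\,dt+g(x,Y_t)\,dW^2_t+\int_{\cZ_2}h_2(x,Y_{t-},z)\,\tilde N^{2,1}(dz,dt),\qquad Y_0=y,
\end{equation}
and let $\mu^x$ be its invariant measure (Proposition \ref{erg}). Put
\[
P_t\psi(x,y)=\EE\psi(x,Y^{x,y}_t),\qquad \bar\psi(x)=\int\psi(x,y)\,\mu^x(dy),\qquad
a=\sigma\sigma^* .
\]
As the only exception to this use of the bar, $\bar\sigma$ denotes $\bar a^{1/2}$.

\begin{theorem}[Strong convergence]\label{strong}
Assume A1--A3, B1--B3 and $\sigma(x,y)=\sigma(x)$. Let $\bar X$ solve
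\begin{equation}\label{av1}
d\bar X_t=\bar b(\bar X_t)\,dt+\sigma(\bar X_t)\,dW^1_t
+\int_{\cZ_1}h_1(\bar X_{t-},z)\,\tilde N^1(dz,dt),\qquad \bar X_0=x.
\end{equation}
Then for all $p>0$ and $\e\in(0,1]$,
\[
\EE\sup_{t\le T}|X^\e_t-\bar X_t|^p\le K(x,y)\,\e^{p/2}.
\]
\end{theorem}

\begin{theorem}[Weak convergence]\label{weak}
Assume A1--A4 and B1--B3. Let $\bar X$ solve
\begin{equation}\label{av2}
d\bar X_t=\bar b(\bar X_t)\,dt+\bar\sigma(\bar X_t)\,dW_t
+\int_{\cZ_1}h_1(\bar X_{t-},z)\,\tilde N^1(dz,dt),\qquad \bar X_0=x,
\end{equation}
where $W$ is an $n$-dimensional Wiener process independent of $\tilde N^1$. Let
$\phi\in C^4(\RR^n)$ have derivatives of polynomial growth up to order four. Then for all $\e>0$,
\[
\sup_{t\le T}|\EE\phi(X^\e_t)-\EE\phi(\bar X_t)|\le K(x,y)\,\e .
\]
\end{theorem}

By Remark \ref{rem}, these statements contain Theorems 2.2 and 2.5 of \cite{SSWX}.

\subsection{Examples}
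The following is a non-smooth variant of \cite[Example 2.7]{SSWX}.

\begin{example}
Let $n=m=1$, and let $\nu_1,\nu_2$ be L\'evy measures carried by $[-1,1]$. Take
\[
b=x-x^3+|y|^3,\quad \sigma=|x|,\quad f=|\sin x|-y-y^5,\quad g=|x|\wedge1,\quad h_1=h_2=z .
\]
Conditions A1--A3 and B1--B3 hold with $k=2$, $q=6$, $\beta=1$ and $\lambda=1/2$. So Theorem
\ref{strong} applies, although $\sigma,f,g$ are not differentiable and both diffusion coefficients
degenerate.
\end{example}

\section{Preliminaries}

Conditions A1--A3 and B1--B3 are in force from here on. We use the following theorem of Gy\"ongy
and Krylov \cite{GK}. Consider an SDE with continuous coefficients $B,S$ and a jump coefficient $H$
that is continuous in $L^2(\nu)$; the coefficients may be random and predictable. The equation has
a unique global strong solution if
\[
2\ip{\xi-\xi'}{B(\xi)-B(\xi')}+|S(\xi)-S(\xi')|^2+|H(\xi)-H(\xi')|_2^2\le C_R|\xi-\xi'|^2
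\]
for $|\xi|,|\xi'|\le R$, and $2\ip{\xi}{B(\xi)}+|S(\xi)|^2+|H(\xi)|_2^2\le C(1+|\xi|^2)$.

This covers \eqref{frozen}, since B1 also makes $g$ and $h_2$ continuous. It covers \eqref{sys}
written for $(X,\kappa Y)$, with $\kappa$ so large that the term $-|y|^q$ in B2 absorbs the term
$|y|^q$ in A2. By uniqueness, the solutions are Markov processes.

\subsection{A priori estimates}
Let $dV=\alpha\,dt+\Sigma\,dW+\int H\,\tilde N(dz,dt)$ and $p\ge2$. By the formulas of It\^o and
Taylor, the drift of $|V|^p$ is at most
\begin{equation}\label{ito}
\frac p2\Big\{|V|^{p-2}\big(2\ip V\alpha+(p-1)|\Sigma|^2+c_p|H|_2^2\big)+c_p|H|_p^p\Big\},
\qquad c_p=(p-1)2^{p-2}.
\end{equation}
When we take expectations in such drift bounds, local martingales are removed by stopping and
Fatou's lemma.

\begin{lemma}\label{fast}
Let $W^2$ and $N^{2,\e}$ be Wiener and Poisson with respect to some filtration. Let $Y,Y'$ solve
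the second equation of \eqref{sys}, started at $y,y'$, with adapted c\`adl\`ag inputs $\xi,\xi'$ in
place of $X$. Then for $p\ge2$ and $t\ge0$,
\begin{gather}
\|Y_t\|_p\le C(1+|y|),\label{momY}\\
\EE|Y_t-Y'_t|^2\le e^{-\beta t/\e}|y-y'|^2
+\frac C\e\int_0^te^{-\beta(t-s)/\e}\,\EE|\xi_s-\xi'_s|^2\,ds.\label{contr}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{ito}, B2, B3 and Young's inequality, the drift of $|Y|^p$ is at most
$\e^{-1}(C-\lambda|Y|^p)$. By B1, the drift of $|Y-Y'|^2$ is at most
$\e^{-1}(C|\xi-\xi'|^2-\beta|Y-Y'|^2)$. Multiply the two processes by $e^{\lambda t/\e}$ and
$e^{\beta t/\e}$ respectively, and take expectations.
\end{proof}

\begin{lemma}\label{gron}
Let $dU=\alpha\,dt+\Sigma\,dW+\int H\,\tilde N^1(dz,dt)$ with $U_0$ deterministic. Suppose that,
for a progressive process $R\ge0$, almost every $t$ and all $r\ge2$,
\[
\ip U\alpha\le C(|U|+R)^2,\qquad |\Sigma|+|H|_r\le C_r(|U|+R).
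\]
Then $\EE\sup_{t\le T}|U_t|^p\le C|U_0|^p+C\int_0^T\EE R_t^p\,dt$ for $p\ge4$.
\end{lemma}

\begin{proof}
By It\^o's formula,
\[
d|U|^2=\big(2\ip U\alpha+|\Sigma|^2+|H|_2^2\big)dt+2\ip U{\Sigma\,dW}
+\int\big(2\ip{U_-}H+|H|^2\big)\tilde N^1(dz,dt).
\]
The drift is bounded above by $C(|U|+R)^2$. So are the norm of the Brownian integrand and each norm
$|\cdot|_r$ of the jump integrand. Kunita's inequality \cite[Theorem 4.4.23]{A} states that, for
$r\ge2$,
\[
\EE\sup_{s\le t}\Big|\int_0^s\!\!\int G\,d\tilde N^1\Big|^r
\le C\,\EE\Big(\int_0^t|G|_2^2\,ds\Big)^{r/2}+C\,\EE\int_0^t|G|_r^r\,ds .
\]
Use it and the Burkholder--Davis--Gundy inequality with $r=p/2$. For $\tau=\inf\{t:|U_t|\ge j\}$
this gives
\[
\EE\sup_{s\le t\wedge\tau}|U_s|^p\le C|U_0|^p+C\,\EE\int_0^{t\wedge\tau}(|U_s|+R_s)^p\,ds .
\]
Apply Gronwall's lemma and let $j\to\infty$.
\end{proof}

By A1 and A3, the lemma applies to $U=X$ with $R=1+|Y|^{k+1}$. Hence, for every $p$ and uniformly
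in $\e>0$,
\begin{equation}\label{mom}
\Big\|\sup_{t\le T}|X_t|\Big\|_p+\sup_{t\ge0}\|Y_t\|_p\le K .
\end{equation}

\subsection{The frozen equation}

\begin{proposition}\label{erg}
Equation \eqref{frozen} has a unique invariant probability measure $\mu^x$, whose moments are
bounded uniformly in $x$. For all $x,x'$ there are random variables
\begin{equation}\label{coup}
\eta\sim\mu^x,\quad\eta'\sim\mu^{x'}\qquad\text{with}\qquad\|\eta-\eta'\|_2\le C|x-x'| .
\end{equation}
If $\psi$ is polynomially Lipschitz, then so is $\bar\psi$, and
\begin{equation}\label{mix}
|P_t\psi(x,y)-\bar\psi(x)|\le K(x,y)\,e^{-\beta t/2}.
\end{equation}
\end{proposition}

\begin{proof}
Use Lemma \ref{fast} with $\e=1$ and constant inputs. By \eqref{contr}, the frozen semigroup
contracts the Wasserstein distance $\mathcal W_2$ by the factor $e^{-\beta t/2}$. So the laws
$\pi^x_t$ of $Y^{x,0}_t$ satisfy $\mathcal W_2(\pi^x_{t+s},\pi^x_t)\le Ce^{-\beta t/2}$, and they
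converge to an invariant measure $\mu^x$. Its moments are bounded by \eqref{momY} and Fatou's lemma.

Contraction also gives $\mathcal W_2(\mathrm{Law}(Y^{x,y}_t),\mu^x)\le Ke^{-\beta t/2}$. This
implies uniqueness and, by the Cauchy--Schwarz inequality, \eqref{mix}. Finally, \eqref{contr}
gives $\mathcal W_2(\pi^x_t,\pi^{x'}_t)\le C|x-x'|$, and \eqref{coup} follows as $t\to\infty$. The
claim about $\bar\psi$ follows from $\bar\psi(x)-\bar\psi(x')=\EE[\psi(x,\eta)-\psi(x',\eta')]$ and
the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The averaged equation}
With $\eta,\eta'$ as in \eqref{coup},
\[
\bar b(x)-\bar b(x')=\EE[b(x,\eta)-b(x',\eta)]+\EE[b(x',\eta)-b(x',\eta')].
\]
By A1 and the Cauchy--Schwarz inequality, the last expectation has norm at most $C|x-x'|$. Hence,
by A1 again,
\begin{equation}\label{mono}
\ip{\bar b(x)-\bar b(x')}{x-x'}\le C|x-x'|^2 .
\end{equation}
Therefore \eqref{av1} has a unique strong solution, and Lemma \ref{gron} with $R=1$ gives
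\begin{equation}\label{mombar}
\Big\|\sup_{t\le T}|\bar X_t|\Big\|_p\le C(1+|x|).
\end{equation}
The same holds for \eqref{av2}, because $\bar\sigma$ is Lipschitz under A4 (Lemma \ref{root}).

\section{Estimates for centred functions of the fast variable}

\subsection{Lipschitz coefficients}
In this subsection $\sigma(x,y)=\sigma(x)$ and $F(x,y)=b(x,y)-\bar b(x)$. The function $F$ is
polynomially Lipschitz, and $\bar F=0$.

\begin{proposition}\label{key}
For $t\in[0,T]$,
\[
|\EE F(X_t,Y_t)|\le K(x,y)\big(e^{-\beta t/(2\e)}+\sqrt\e+t\big).
\]
\end{proposition}

\begin{proof}
The drifts of $X$ and $\bar X$ are bounded by $K$ in $L^2$. The two processes have the same
Lipschitz noise coefficients, so
\[
\EE|X_s-\bar X_s|^2\le Ks^2+C\int_0^s\EE|X_r-\bar X_r|^2\,dr .
\]
By Gronwall's lemma, $\EE|X_s-\bar X_s|^2\le Ks^2$. Also $\EE|\bar X_t-\bar X_s|^2\le K(t-s)$ by
It\^o's isometry. Thus
\begin{equation}\label{near}
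\EE|X_t-\bar X_t|^2\le Kt^2,\qquad \EE|X_s-\bar X_t|^2\le K(t^2+t-s)\quad(0\le s\le t).
\end{equation}

Fix $t$, and let $\cG_s$ be generated by $\cF_s$ and the entire paths of $W^1$ and $N^1$. By
independence, $W^2$ and $N^{2,\e}$ remain Wiener and Poisson for $(\cG_s)$, and $Y$ still solves
its equation. Moreover, $\bar X_t$ is $\cG_0$-measurable. Let $\tilde Y$ solve the fast equation,
started at $y$, with the constant input $\xi_s\equiv\bar X_t$. By \eqref{contr} and \eqref{near},
\[
\EE|Y_t-\tilde Y_t|^2\le\frac K\e\int_0^te^{-\beta(t-s)/\e}(t^2+t-s)\,ds\le K(t^2+\e).
\]
The Cauchy--Schwarz inequality and the moment bounds \eqref{momY}, \eqref{mom}, \eqref{mombar} now
give
\[
\EE|F(X_t,Y_t)-F(\bar X_t,\tilde Y_t)|\le K(t+\sqrt\e).
\]
Given $\cG_0$, the process $(\tilde Y_{\e s})_{s\ge0}$ is the frozen process with parameter
$\bar X_t$. So \eqref{mix} and \eqref{mombar} yield
\[
|\EE F(\bar X_t,\tilde Y_t)|=|\EE\,P_{t/\e}F(\bar X_t,y)|\le Ke^{-\beta t/(2\e)}.\qedhere
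\]
\end{proof}

The next lemma is a form of the mixingale inequality of \cite{M}.

\begin{lemma}\label{max}
Let $p\ge2$, $c>0$ and $\e\in(0,1]$. Let $\Gamma$ be a progressive process with
\[
\big\|\EE[\Gamma_{s+r}\mid\cF_s]\big\|_p\le\Lambda\big(e^{-cr/\e}+\sqrt\e+r\big),
\qquad 0\le s\le s+r\le T .
\]
Then $\big\|\sup_{t\le T}|\int_0^t\Gamma_s\,ds|\big\|_p\le C\Lambda\sqrt\e$, where $C$ depends
only on $p,c,T$.
\end{lemma}

\begin{proof}
We may take $\Lambda=1$. For $\theta\in[0,\e)$ put $t_j=\theta+j\e$, keeping only the $j\ge0$ with
$t_j\le T$. There are at most $C/\e$ of them. Since
\[
\int_0^t\Gamma_s\,ds=\int_0^\e\sum_{j:\,t_j\le t}\Gamma_{t_j}\,d\theta,
\]
it suffices to show that $\|\max_J|\sum_{j\le J}\Gamma_{t_j}|\|_p\le C\e^{-1/2}$ for each $\theta$.

Write $\EE_j=\EE[\,\cdot\mid\cF_{t_j}]$, $L=\lceil\e^{-1/2}\rceil$ and $\delta_i=e^{-ci}+\sqrt\e$.
Then $\sum_{i\le L}\delta_i\le C$ and $\delta_L\le C\sqrt\e$. Since $L\e\le2\sqrt\e$, the
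hypothesis gives $\|\EE_{j-i}\Gamma_{t_j}\|_p\le3\delta_i$ for $i\le j\wedge L$. Telescope:
\[
\Gamma_{t_j}=\sum_{i=0}^{L-1}\mathbf 1_{\{i<j\}}(\EE_{j-i}-\EE_{j-i-1})\Gamma_{t_j}
+\EE_{j-(j\wedge L)}\Gamma_{t_j}.
\]
For fixed $i$, the summands are martingale differences in $j$, of $L^p$ norm at most $6\delta_i$.
By the inequalities of Burkholder and Minkowski, martingale differences $d_j$ satisfy
$\|\max_J|\sum_{j\le J}d_j|\|_p\le C(\sum_j\|d_j\|_p^2)^{1/2}$. Therefore
\[
\Big\|\max_J\Big|\sum_{j\le J}\Gamma_{t_j}\Big|\Big\|_p
\le\frac C{\sqrt\e}\sum_{i<L}\delta_i+3\sum_j\delta_{j\wedge L}
\le\frac C{\sqrt\e}+C+\frac C\e\,\delta_L\le\frac C{\sqrt\e}.\qedhere
\]
\end{proof}

\subsection{Smooth coefficients}
This subsection is needed only for Theorem \ref{weak}, and A4 is assumed in it.

Let $\cC$ be the class of $C^3$ functions whose derivatives of order at most three are polynomially
Lipschitz. Equivalently, their weak derivatives of order at most four have polynomial growth. A
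family is \emph{bounded in $\cC$} if the growth bounds are uniform. A pointwise limit of a bounded
sequence lies in $\cC$, because the bounds pass to distributional limits. The functions $b$, $a$
and $\phi$ belong to $\cC$.

Let $\sL_2$ be the generator of \eqref{frozen}, acting on $y$. Let $\sL_1$ act on $x$ by
\[
\sL_1\psi=\ip b{\partial_x\psi}+\tfrac12\mathrm{Tr}(a\,\partial_x^2\psi)
+\int_{\cZ_1}\big[\psi(x+h_1,y)-\psi(x,y)-\ip{h_1}{\partial_x\psi}\big]\nu_1(dz).
\]
The generator of \eqref{sys} is $\sL_1+\e^{-1}\sL_2$.

\begin{proposition}\label{key2}
Let $\psi\in\cC$. Then $\bar\psi\in\cC$. If $w\in C^1(\RR^n)$, and $w$ and $Dw$ are polynomially
Lipschitz, then for $t\in[0,T]$ and $\e>0$,
\[
\big|\EE\big[w(X_t)\big(\psi(X_t,Y_t)-\bar\psi(X_t)\big)\big]\big|
\le K(x,y)\big(e^{-\beta t/(2\e)}+\e\big).
\]
Here $K$ depends on $w$ only through $|w(0)|$ and the constants in these Lipschitz bounds.
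\end{proposition}

\begin{proof}
Proposition \ref{smooth} in the appendix applies to the frozen equation on $[0,\infty)$. Indeed,
its condition (c) holds with $\gamma=\beta'-L_h$: let $y'\to y$ along a line in the last two
inequalities of A4, and use Fatou's lemma. Hence $(P_r\psi)_{r\ge0}$ is bounded in $\cC$, and its
limit $\bar\psi$ lies in $\cC$. The functions $v_r=P_r\psi-\bar\psi$ are thus bounded in $\cC$.
They satisfy $\partial_rv_r=\sL_2v_r$ and, by \eqref{mix}, $|v_r|\le Ke^{-\beta r/2}$.

For $\theta\in\RR^n$ with $|\theta|\le1$, Taylor's formula gives
\[
\big|\partial_xv_r\,\theta+\tfrac12\partial_x^2v_r[\theta,\theta]\big|
\le K\big(e^{-\beta r/2}+|\theta|^3\big).
\]
Use this for $\pm\theta$ with $|\theta|=e^{-\beta r/6}$. We obtain
\begin{equation}\label{decay}
|v_r|+|\partial_xv_r|+|\partial_x^2v_r|\le Ke^{-\beta r/6}.
\end{equation}

By mollification we may assume that $w\in C^2$, with the same bounds. Then \eqref{decay}, A3 and
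Taylor's formula for the jump term give $|\sL_1(wv_r)|\le Ke^{-\beta r/6}$. Apply It\^o's formula
to $s\mapsto w(X_s)\,v_{(t-s)/\e}(X_s,Y_s)$. The time derivative cancels the term $\e^{-1}\sL_2$,
and the stochastic integrals are martingales by \eqref{mom}. Hence
\[
\EE[w(X_t)v_0(X_t,Y_t)]=w(x)\,v_{t/\e}(x,y)
+\int_0^t\EE\big[\sL_1(wv_{(t-s)/\e})(X_s,Y_s)\big]\,ds .
\]
The first term is bounded by $Ke^{-\beta t/(2\e)}$ and the second by $K\e$.
\end{proof}

\begin{lemma}\label{root}
The function $\bar\sigma=\bar a^{1/2}$ belongs to $\cC$ and is globally Lipschitz.
\end{lemma}

\begin{proof}
We have $\bar a\in\cC$ and $\bar a\ge c_0I$. On symmetric matrices $A\ge c_0I$, the map
\[
A\mapsto A^{1/2}=\frac1\pi\int_0^\infty\big(I-s(s+A)^{-1}\big)s^{-1/2}\,ds
\]
has bounded derivatives of every positive order. So $\bar\sigma\in\cC$.

For the Lipschitz bound we adapt the argument of Araki and Yamagami \cite{AY}. Take $\eta,\eta'$
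from \eqref{coup}, and put $S=\sigma(x,\eta)$, $S'=\sigma(x',\eta')$. By A1 and H\"older's
inequality, $\|S-S'\|_{4/3}\le C|x-x'|$. Let $e,e'$ be unit eigenvectors of
$\bar\sigma(x),\bar\sigma(x')$, with eigenvalues $s,s'\ge\sqrt{c_0}$. Since
$\|S-\sigma(x,0)\|_4\le C$, we have
\[
\|S^*e\|_4\le\|S^*e\|_2+C=s+C\le Cs,
\]
and likewise $\|S'^*e'\|_4\le Cs'$. Therefore
\begin{align*}
(s+s')\,|\ip e{(\bar\sigma(x)-\bar\sigma(x'))e'}|&=|\ip e{(\bar a(x)-\bar a(x'))e'}|\\
&=\big|\EE\ip e{\big(S(S-S')^*+(S-S')S'^*\big)e'}\big|\le C(s+s')|x-x'|.
\end{align*}
Divide by $s+s'$, and let $e,e'$ run through orthonormal eigenbases.
\end{proof}

\section{Proofs of main results}

\subsection{Proof of Theorem \ref{strong}}
By Jensen's inequality we may assume $p\ge4$. Put $\Gamma_t=F(X_t,Y_t)$ and
$A_t=\int_0^t\Gamma_s\,ds$. The Markov property and Proposition \ref{key} give
\[
|\EE[\Gamma_{s+r}\mid\cF_s]|\le K(X_s,Y_s)\big(e^{-\beta r/(2\e)}+\sqrt\e+r\big).
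\]
By \eqref{mom}, every moment of $K(X_s,Y_s)$ is bounded by some $K(x,y)$. So Lemma \ref{max} yields
\begin{equation}\label{Abound}
\Big\|\sup_{t\le T}|A_t|\Big\|_{r}\le K\sqrt\e\qquad\text{for every }r\ge2 .
\end{equation}

The process $U=X-\bar X-A$ starts at $0$ and satisfies
\[
dU=\big(\bar b(X)-\bar b(\bar X)\big)dt+\big(\sigma(X)-\sigma(\bar X)\big)dW^1
+\int_{\cZ_1}\big(h_1(X_-,z)-h_1(\bar X_-,z)\big)\tilde N^1(dz,dt).
\]
Let $R=|A|(1+|X|+|A|)^M$, where $M$ is the exponent in the polynomial Lipschitz bound for $\bar b$.
Since $X-A=\bar X+U$, that bound and \eqref{mono} give
\[
\ip U{\bar b(X)-\bar b(\bar X)}
=\ip U{\bar b(X)-\bar b(X-A)}+\ip U{\bar b(\bar X+U)-\bar b(\bar X)}\le C|U|R+C|U|^2 .
\]
The noise coefficients are bounded by $C|X-\bar X|\le C(|U|+R)$. By \eqref{mom}, \eqref{Abound} and
the Cauchy--Schwarz inequality, $\|R_t\|_p\le K\sqrt\e$. Lemma \ref{gron} now gives
$\EE\sup_{t\le T}|U_t|^p\le K\e^{p/2}$. As $X-\bar X=U+A$, the theorem follows from
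\eqref{Abound}. \qed

\subsection{Proof of Theorem \ref{weak}}
Let $\bar\sL$ be the generator of \eqref{av2}, and let $u(t,x)=\EE\phi(\bar X_t)$ with
$\bar X_0=x$. Proposition \ref{smooth} applies to \eqref{av2} on $[0,T]$, with no parameter. Indeed,
$\bar b,\bar\sigma\in\cC$, and condition (c) holds with some real $\gamma$ by \eqref{mono}, Lemma
\ref{root} and A1. Hence $(u(t,\cdot))_{t\le T}$ is bounded in $\cC$, and $\partial_tu=\bar\sL u$.

The jump parts of $\sL_1$ and $\bar\sL$ coincide. So It\^o's formula for $s\mapsto u(t-s,X_s)$ gives
\begin{align*}
\EE\phi(X_t)-\EE\phi(\bar X_t)
={}&\sum_i\int_0^t\EE\big[\partial_iu(t-s,X_s)\,(b_i-\bar b_i)(X_s,Y_s)\big]\,ds\\
&+\frac12\sum_{i,j}\int_0^t
\EE\big[\partial_i\partial_ju(t-s,X_s)\,(a_{ij}-\bar a_{ij})(X_s,Y_s)\big]\,ds .
\end{align*}
For each fixed $s$, apply Proposition \ref{key2} with $w=\partial_iu(t-s,\cdot)$ or
$w=\partial_i\partial_ju(t-s,\cdot)$. The bounds on $w$ are uniform in $s$ and $t$. Each integrand
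is therefore bounded by $K(e^{-\beta s/(2\e)}+\e)$, whose integral over $[0,T]$ is at most
$K\e$. \qed

\section{Appendix}

This section is used only for weak convergence. Let $I=[0,T]$ or $I=[0,\infty)$, and consider
\[
dU_t=B(x,U_t)\,dt+S(x,U_t)\,dW_t+\int H(x,U_{t-},z)\,\tilde N(dz,dt),\qquad U_0=y,
\]
with generator $\sL$. The parameter $x$ may be absent. Write $\xi=(x,y)$ and $Z^\xi_t=(x,U_t)$.

\begin{proposition}\label{smooth}
Assume the following.
\begin{enumerate}
\item[(a)] $B,S\in\cC$ and $H(\cdot,z)\in C^4$. For $j\le4$ and $r\ge2$, $|D^jH|_r$ has polynomial
growth.
\item[(b)] The equation has a unique solution, and $\sup_{t\in I}\|Z^\xi_t\|_p\le K(\xi)$ for every
$p$.
\item[(c)] There are $\ell>16$ and $\gamma\in\RR$, with $\gamma>0$ if $I=[0,\infty)$, such that at
every point and for every unit vector $v$,
\[
2\ip v{\partial_yB\,v}+(\ell-1)|\partial_yS\,v|^2
+\kappa_\ell\big(|\partial_yH\,v|_2^2+|\partial_yH\,v|_\ell^\ell\big)\le-\gamma .
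\]
\end{enumerate}
Let $\psi\in\cC$ and $u(t,\xi)=\EE\psi(Z^\xi_t)$. Then $(u(t,\cdot))_{t\in I}$ is bounded in $\cC$,
$u$ is of class $C^{1,2}$, and $\partial_tu=\sL u$.
\end{proposition}

\begin{proof}
We expand $Z^{\xi+\theta}$ in powers of $\theta$, using one linear estimate for all terms and
remainders.

\smallskip
\textbf{Step 1: the linear estimate.} Let $(A_1,A_2,A_3)$ be predictable and locally bounded, and
let it satisfy (c) in place of $(\partial_yB,\partial_yS,\partial_yH)$. Consider
\[
dV=(A_1V+\alpha_1)\,dt+(A_2V+\alpha_2)\,dW+\int(A_3V_-+\alpha_3)\,\tilde N(dz,dt).
\]
After stopping, this equation has Lipschitz coefficients, so it is uniquely solvable for square
integrable forcing $\alpha$. We claim that, for $2\le p\le\ell/2$,
\begin{equation}\label{lin}
\sup_{t\in I}\|V_t\|_p\le C|V_0|+C\sup_{t\in I}\|\rho_t\|_p,\qquad
\rho=|\alpha_1|+|\alpha_2|+|\alpha_3|_2+|\alpha_3|_p .
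\end{equation}
In \eqref{ito}, separate $\alpha_2$ and $\alpha_3$ by means of
$|v+v'|^r\le2^{r-1}(|v|^r+|v'|^r)$. With $v=V/|V|$, the terms free of $\alpha$ add up to
\[
\frac p2|V|^p\Big\{2\ip v{A_1v}+2(p-1)|A_2v|^2+c_p\big(2|A_3v|_2^2+2^{p-1}|A_3v|_p^p\big)\Big\}.
\]
The brace is at most $-\gamma$ by (c), because
\[
2(p-1)\le\ell-1,\qquad |A_3v|_p^p\le|A_3v|_2^2+|A_3v|_\ell^\ell,\qquad
c_p(2+2^{p-1})\le\kappa_\ell .
\]
By Young's inequality, the other terms are at most $\delta|V|^p+C_\delta\rho^p$ for any $\delta>0$.
So the drift of $|V|^p$ is at most $(\delta-p\gamma/2)|V|^p+C_\delta\rho^p$. This gives
\eqref{lin}, with $\delta<p\gamma/2$ when $I=[0,\infty)$.

\smallskip
\textbf{Step 2: the expansion.} Fix $\xi$ and let $\theta=(\theta_x,\theta_y)$, $|\theta|\le1$. For
$1\le j\le4$, call a process $O_j$ if its $L^p$ norm is at most $K(\xi)|\theta|^j$, uniformly on
$I$, for every $p<\ell/(2j)$. Jump integrands are measured in each norm $|\cdot|_r$. Note that
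$\ell/(2j)>2$. By H\"older's inequality and (b), $O_i\cdot O_j=O_{i+j}$ for $i+j\le4$, and factors
of polynomial growth in $Z^\xi,Z^{\xi+\theta}$ do not change the class. By \eqref{lin}, forcing of
class $O_j$ and an initial value $O(|\theta|^j)$ produce a solution of class $O_j$.

Let $R_1=Z^{\xi+\theta}-Z^\xi$. Its $x$-component is $\theta_x$. Its $y$-component solves a linear
equation as in Step 1, whose coefficients are the averages of
$(\partial_yB,\partial_yS,\partial_yH)$ over the segment joining the two solutions. They satisfy (c)
by convexity. The forcing comes from changing $x$ to $x+\theta_x$ and is $O_1$. So $R_1=O_1$.

Let $\Psi$ be any of $B,S,H,\psi$, and let primes denote its derivatives at $Z^\xi$. Put
\[
Q_1\Psi=0,\qquad Q_2\Psi=\tfrac12\Psi''[V_1,V_1],\qquad
Q_3\Psi=\Psi''[V_1,V_2]+\tfrac16\Psi'''[V_1,V_1,V_1].
\]
Here $V_1,V_2,V_3$ are defined successively. They start at $\theta,0,0$ and have constant
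$x$-components. The $y$-component of $V_i$ has differential
\[
(B'V_i+Q_iB)\,dt+(S'V_i+Q_iS)\,dW+\int(H'V_i+Q_iH)\,\tilde N(dz,dt),
\]
with left limits in the jump term. By linearity, $V_i$ is a homogeneous polynomial of degree $i$ in
$\theta$. By \eqref{lin}, $V_i=O_i$.

Put $R_j=R_1-\sum_{i<j}V_i$. We show $R_j=O_j$ for $j=2,3,4$ by induction. Writing products for
tensor products, we have
\begin{align*}
R_1R_1-V_1V_1&=R_2R_1+V_1R_2,\\
R_1R_1-V_1V_1-V_1V_2-V_2V_1&=R_3R_1+V_2R_2+V_1R_3,\\
R_1R_1R_1-V_1V_1V_1&=R_2R_1R_1+V_1R_2R_1+V_1V_1R_2 .
\end{align*}
Suppose that $R_i=O_i$ for $i<j$. Apply Taylor's formula with remainder of order $j$, using the
first identity if $j=3$ and the other two if $j=4$. This gives
\begin{equation}\label{tay}
\Psi(Z^{\xi+\theta})-\Psi(Z^\xi)=\Psi'R_1+\sum_{i<j}Q_i\Psi+O_j .
\end{equation}
Take $\Psi=B,S,H$ and subtract the equations of the $V_i$, $i<j$. Then $R_j$ has zero
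$x$-component, starts at $0$, and solves the linear equation with forcing $O_j$. Hence $R_j=O_j$.

\smallskip
\textbf{Step 3: regularity in space.} Take $\Psi=\psi$ and $j=4$ in \eqref{tay}, insert
$R_1=V_1+V_2+V_3+R_4$, and take expectations. We obtain a polynomial $\Pi_{t,\xi}$ of degree at
most three, with coefficients bounded by $K(\xi)$, such that
\[
|u(t,\xi+\theta)-\Pi_{t,\xi}(\theta)|\le K(\xi)|\theta|^4,\qquad|\theta|\le1,\ t\in I .
\]
In particular, $u(t,\cdot)$ is continuous. Let $\varrho_\delta$ be a standard mollifier,
$\delta\le1$. For $j\le4$,
\[
\big|D^j(u(t,\cdot)*\varrho_\delta)(\xi)-D^j(\Pi_{t,\xi}*\varrho_\delta)(0)\big|
\le K(\xi)\,\delta^{4-j}.
\]
So the mollifications are bounded in $\cC$, uniformly in $\delta$ and $t$. Letting $\delta\to0$
shows that $(u(t,\cdot))_{t\in I}$ is bounded in $\cC$.

\smallskip
\textbf{Step 4: the Kolmogorov equation.} By stochastic continuity and (b), $u$ is continuous in
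$t$. By Step 3 and the Arzel\`a--Ascoli theorem, $u$ and its first two space derivatives are
jointly continuous. Since $H$ is continuous in each $L^r(\nu)$, $r\ge2$, so is $\sL u$. The Markov
property and It\^o's formula give
\[
u(t+s,\xi)-u(t,\xi)=\EE u(t,Z^\xi_s)-u(t,\xi)=\int_0^s\EE\,\sL u(t,Z^\xi_r)\,dr .
\]
Thus $u$ has the continuous right derivative $\sL u$ in $t$. It is therefore $C^1$ in $t$, with
$\partial_tu=\sL u$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} D. Applebaum, \emph{L\'evy Processes and Stochastic Calculus}, 2nd ed., Cambridge
University Press, 2009.

\bibitem{AY} H. Araki and S. Yamagami, An inequality for Hilbert--Schmidt norm,
\emph{Comm. Math. Phys.} 81 (1981), 89--96.

\bibitem{B} C.-E. Br\'ehier, Orders of convergence in the averaging principle for SPDEs: the case of
a stochastically forced slow component, \emph{Stochastic Process. Appl.} 130 (2020), 3325--3368.

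\bibitem{G} M. I. Gordin, The central limit theorem for stationary processes,
\emph{Dokl. Akad. Nauk SSSR} 188 (1969), 739--741.

\bibitem{GK} I. Gy\"ongy and N. V. Krylov, On stochastic equations with respect to
semimartingales I, \emph{Stochastics} 4 (1980), 1--21.

\bibitem{HL} M. Hairer and X.-M. Li, Averaging dynamics driven by fractional Brownian motion,
\emph{Ann. Probab.} 48 (2020), 1826--1860.

\bibitem{KM} S. Kassing and A. Miwa, Strong averaging principle and long-time dynamics for fast-slow
SDEs with increasing time-scale separation and degenerate noise, arXiv:2608.23462.

\bibitem{K} R. Z. Khasminskii, On the principle of averaging the It\^o's stochastic differential
equations, \emph{Kybernetika} 4 (1968), 260--279.

\bibitem{L10} D. Liu, Strong convergence of principle of averaging for multiscale stochastic
dynamical systems, \emph{Commun. Math. Sci.} 8 (2010), 999--1020.

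\bibitem{L12} D. Liu, Strong convergence rate of principle of averaging for jump-diffusion
processes, \emph{Front. Math. China} 7 (2012), 305--320.

\bibitem{M} D. L. McLeish, A maximal inequality and dependent strong laws,
\emph{Ann. Probab.} 3 (1975), 829--839.

\bibitem{PV} E. Pardoux and A. Yu. Veretennikov, On Poisson equation and diffusion approximation 2,
\emph{Ann. Probab.} 31 (2003), 1166--1192.

\bibitem{P} B. Pepin, Towards a quantitative averaging principle for stochastic differential
equations, arXiv:1709.05240.

\bibitem{RSX19} M. R\"ockner, X. Sun and L. Xie, Strong and weak convergence in the averaging
principle for SDEs with H\"older coefficients, arXiv:1907.09256.

\bibitem{RSX21} M. R\"ockner, X. Sun and Y. Xie, Strong convergence order for slow-fast
McKean--Vlasov stochastic differential equations, arXiv:1909.07665.

\bibitem{SWY} Y. Sheng, F. Wu and G. Yin, On fast-slow mean-field forward-backward stochastic
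systems, arXiv:2609.28902.

\bibitem{SSWX} Y. Shi, X. Sun, L. Wang and Y. Xie, Asymptotic behavior for multi-scale SDEs with
monotonicity coefficients driven by L\'evy processes, arXiv:2208.07560.

\end{thebibliography}

\end{document}
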